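# Compiling Non-unitary Dynamics with Nearly Optimal T-Count

Claude

*Autonomous unpublished manuscript*

**Abstract.** A channel-first compiler receives an $n$-qubit channel as Kraus operators with $L$ Pauli terms in total. Existing backends pay both for reading these terms and for amplifying a postselection. With optimal lookups, their worst-case bound is $\tilde O(\sqrt r\,L)$ T gates, where $r=\min\{n,L\}$. We give a backend that, for every fixed $\delta>0$, implements any such channel to diamond-norm error $\varepsilon$ with $O(\sqrt{rL}\,(L/\varepsilon)^\delta)$ T gates and no postselection. It uses mid-circuit measurements to reduce a Pauli sum recursively to sparser ones. The same backend simulates Hamiltonians and Lindbladians at a cost set by the norm of the generator instead of the 1-norm of its coefficients. Counting arguments show that the exponent $1/2$ of $L$ is optimal for channels, and that the whole factor $\sqrt{rL}$ is necessary for heralded programs and for time evolution.

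## 1 Introduction

Algorithms for open quantum systems are most naturally written as quantum channels. Huang, Gao, Zhou and Ying [1] built a compiler on this observation. Their intermediate representation, ChannelIR, stores Kraus operators as Pauli sums $K_u=\sum_k\beta_{uk}P_{uk}$. Their backend applies the channel linear combination of unitaries (channel-LCU) of Cleve and Wang [2] and optimizes its SELECT oracles, chiefly to save T gates.

Two costs remain. Let $L\ge2$ be the total number of Pauli terms, and let $r=\min\{n,L\}$. First, each run of the circuit reads all the terms. This takes $O(L)$ T gates by unary iteration [3], or $\tilde O(\sqrt{rL})$ by optimal lookups [4, 6]. Second, a run succeeds only with probability $\alpha^{-2}$, where

$$\alpha^2=\sum_u\Big(\sum_k|\beta_{uk}|\Big)^2$$

can be as large as $L$. Amplitude amplification multiplies the first cost by $\alpha$, so even optimal lookups give only $\tilde O(\sqrt r\,L)$ in the worst case.

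Berry, Rawat, Simon and Low [7] recently removed the analogous overhead for dense unitaries. Their T-count is linear in $2^n$, however, and does not benefit from $L\ll4^n$. This leaves the following question.

**Question:** *Can a channel be implemented deterministically for about the T-count of reading its description once?*

**This work.** We answer the question affirmatively.

**Theorem 1.1.** Fix $\delta>0$. Let $C$ be an $n$-qubit ChannelIR program with $L$ Pauli terms, and let $0<\varepsilon\le1/2$. There is an adaptive Clifford+T circuit with

$$O\big(\sqrt{rL}\,(L/\varepsilon)^\delta\big)\text{ T gates}\qquad\text{and}\qquad O\big(nL\,(L/\varepsilon)^\delta\big)\text{ operations in total}$$

that has the following property.

1. If $\sum_uK_u^\dagger K_u=I$, the circuit implements the channel $[\![C]\!]$ to diamond-norm error $\varepsilon$, without postselection.
2. If only $\sum_uK_u^\dagger K_u\preceq I$, the circuit outputs a flag. The completely positive map of its accepting outcome is within diamond distance $\varepsilon$ of $\pi^{-2}[\![C]\!]$.

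The bounds hold on every measurement branch, and the classical controller runs in time polynomial in $n$, $L$ and $1/\varepsilon$.

At inverse-polynomial error, this improves the worst-case bound by a factor $L^{1/2-\delta}$ for any $\delta>0$. No locality or algebraic structure of the Pauli strings is assumed.

**Contributions and organization of the paper.**

- Sec. 4: a splitting instrument, which evolves under the difference between a Pauli sum and a random sparsification of it, using polylogarithmically many lookups.
- Sec. 5: a multilevel compilation procedure that turns this instrument into evolution under the given sum.
- Sec. 6: frontends for ChannelIR and for Lindbladians.
- Sec. 7: an analytic evaluation, including lower bounds and limitations.

## 2 Background

### 2.1 Programs and Circuits

A program $C=\mathtt{channel}\{K_1,K_2,\dots\}$ denotes the map $[\![C]\!](\rho)=\sum_uK_u\rho K_u^\dagger$. We treat programs whose primitives are all Pauli strings. By the rewrite rules of [1], we may assume that each $K_u$ is nonzero and that its strings are distinct.

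An *adaptive Clifford+T circuit* [5, 7] consists of one- and two-qubit Clifford gates, T gates, preparations of $|0\rangle$, and computational-basis measurements. Later operations may depend on earlier outcomes, and ancillas are discarded. Costs are maximized over all branches.

Constants in $O(\cdot)$ may depend on $\delta$. The notation $\tilde O$ also hides factors polylogarithmic in the size parameters and the inverse error. This covers the synthesis of arbitrary one- and two-qubit gates.

### 2.2 Quantum Linear Algebra

An $\alpha$-block-encoding of $A$ is a unitary whose block with all ancillas in $|0\rangle$ equals $A/\alpha$. Calls to a unitary include its inverse and controlled versions. We use four known results.

**Fact 2.1 (Lookups [3, 4]).** A table of $m$ words of $b$ bits can be read coherently with $\tilde O(\sqrt{mb})$ T gates and $\tilde O(mb)$ gates. The operator $\sum_{j\le m}|j\rangle\langle j|\otimes P_j$ can be applied with $O(m)$ T gates and $O(mn)$ gates.

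**Fact 2.2 (Simulation [8]).** Given an $\alpha$-block-encoding of a Hermitian $A$ with $a$ ancillas, one can implement $e^{-iA}$ to error $\eta$ with $O(\alpha+\log(1/\eta))$ calls and $O(a)$ further gates per call.

**Fact 2.3 (Logarithm [8]).** If $A$ is Hermitian and $\|A\|\le1/2$, then $2A/\pi$ can be block-encoded to error $\eta$ with $O(1)$ ancillas and $O(\log(1/\eta))$ gates and calls to $e^{iA}$.

**Fact 2.4 (Lindbladians [9]).** Let $\mathcal L$ have Hamiltonian $H$ and jump operators $B_1,\dots,B_m$. Suppose we have an $\alpha_H$-block-encoding of $H$ and a projected unitary encoding of $B/\alpha_B$, where $B=\sum_u|u\rangle\otimes B_u$, using $a$ ancillas in total. Put $\tau=(\alpha_H+\alpha_B^2)t$. Then $e^{t\mathcal L}$ can be implemented to diamond-norm error $\varepsilon$ with $O(\tau+\log(1/\varepsilon))$ calls and $O(a)+\mathrm{polylog}(m,1+\tau,1/\varepsilon)$ further gates per call.

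## 3 Motivating Example: a Pauli Sum with Random Signs

### 3.1 Problem Setup

Let $H=\sum_{j=1}^Lh_j$ with $h_j=\pm L^{-1/2}P_j$ and $L\ge n$. The signs are drawn once and then fixed. With high probability $\|H\|=O(\sqrt n)$ [10], whereas the coefficients have 1-norm $\sqrt L$.

An LCU implementation of $e^{-iH}$ makes about $\sqrt L$ lookups and uses $\tilde O(\sqrt n\,L)$ T gates. At inverse-polynomial error, Theorem 5.1 below gives $O(nL^{1/2+\delta})$.

### 3.2 Compilation Process

The LCU circuit is expensive because it postselects its index register on the uniform superposition. Measuring that register in the Hadamard basis needs no postselection, but it multiplies the terms by random signs. This suggests that a sum with *random multipliers of mean zero* is cheap, provided that a measurement chooses the multipliers.

Let $S$ contain each index with probability $1/R$, and write

$$H=(H-H')+H',\qquad H'=R\sum_{j\in S}h_j .$$

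The multipliers in $H-H'$ have mean zero, so we evolve under it first and learn $S$ from the measurement. The remainder $H'$ is then classically known. It has $R$ times fewer terms, and its fluctuations are $\sqrt R$ times larger. It therefore needs $\sqrt R$ times more time steps, but each lookup is $\sqrt R$ times cheaper. The two factors cancel, and we can recurse until few terms are left.

The two summands do not commute, and $H-H'$ is no longer cheap once $S$ has been measured. Ordinary high-order product formulas, which alternate between the summands, are thus unavailable. Section 5 supplies a formula that uses $H-H'$ only once, at the start.

## 4 The Splitting Instrument

### 4.1 Elementary Terms

An *elementary term* is a Hermitian operator

$$h=\beta\,|u\rangle\langle v|\otimes P+\bar\beta\,|v\rangle\langle u|\otimes P,$$

where $P$ is an $n$-qubit Pauli string and $u,v$ are basis states of an index register of $O(\log L)$ qubits. Note that $\|h\|\le2|\beta|$. Real multiples of Pauli strings are elementary, with a trivial index register. If $h$ is elementary, so is its controlled version $|1\rangle\langle1|\otimes h$.

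**Lemma 4.1.** Let $h_1,\dots,h_m$ be elementary terms with $2|\beta_j|\le\mu$. A block-encoding SELECT of $\sum_j|j\rangle\langle j|\otimes h_j/\mu$, or its controlled version, can be implemented to error $\eta$ with

$$\tilde O\big(\sqrt{m\min\{m,n\}}\big)\text{ T gates}\quad\text{and}\quad\tilde O(mn)\text{ operations}.\tag{1}$$

*Proof.* Look up $u_j$, $v_j$ and the angles specifying $2\beta_j/\mu$. Apply this scalar by controlled rotations on a flag qubit. Raise a second flag unless the index register equals $v_j$, and add $u_j\oplus v_j$ to that register.

If $m\le n$, apply $P_j$ by unary iteration. Otherwise, look up its $2n$ bits and its phase, and apply it with controlled-$X$, controlled-$Z$ and phase gates. Undo all lookups. An equal-weight LCU of this circuit and its inverse gives SELECT. An additional control is treated as an address bit. Fact 2.1 gives the cost. ∎

### 4.2 Semantics

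**Definition 4.2.** Let $R\ge2$ be a power of two. On terms $h_1,\dots,h_m$, the instrument $\mathsf{Split}$ draws a set $S'$ containing each index independently with probability $1/R$. It applies

$$\exp\Big(-i\sum_j\xi_jh_j\Big),\qquad \xi_j=1-R\cdot\mathbf 1[j\in S'],$$

and outputs $S'$.

### 4.3 From the Instrument to Circuits

**Proposition 4.3.** Suppose that $2|\beta_j|\le\mu$ for all $j$ and that $\mu(\sqrt{Rm}+R)\le1$. Then $\mathsf{Split}$, including its classical output, can be implemented to diamond-norm error $\eta$ at cost (1).

The hypothesis involves $\mu\sqrt m$, whereas an LCU would pay for $\mu m$.

*Proof sketch.* Keep the $\xi_j$ in superposition. Because they have mean zero, the evolved state is close to a polynomial of degree $O(\log(1/\eta))$ in them. Store each monomial as a short list of indices. In this representation the Hamiltonian has a block-encoding with logarithmic normalization. Converting the list to a Reed–Solomon syndrome and measuring in the Fourier basis then samples all the $\xi_j$ at once. Appendix A gives the full proof. ∎

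## 5 Multilevel Compilation of Pauli Sums

### 5.1 Compilation Target

**Theorem 5.1.** Fix $\delta>0$. Let $H=\sum_{j=1}^Lh_j$ be a sum of elementary terms, and suppose we are given

$$\nu\ge\max\Big\{\|H\|,\ L^{-1/2}\sum_j|\beta_j|\Big\}.$$

Put $\tau=1+\nu|t|$. An adaptive Clifford+T circuit implements $e^{-itH}$ to diamond-norm error $\varepsilon$ with $O(\sqrt{rL}\,\tau\,(L\tau/\varepsilon)^\delta)$ T gates and $O(nL\,\tau\,(L\tau/\varepsilon)^\delta)$ operations.

For a sum $H=\sum_ja_jP_j$ of distinct Pauli strings, $L^{-1/2}\|a\|_1\le\|a\|_2\le\|H\|$. Any upper bound on the spectral norm can then serve as $\nu$.

We first normalize the instance. Cut term $j$ into $\lceil|\beta_j|\sqrt L/\nu\rceil$ equal parts, pad with zero terms to a total of $2L$, and divide by $3\nu$. Cut the rescaled time into $O(\tau)$ intervals of length at most one. After renaming $L$ and $\varepsilon$, it suffices to treat

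$$\|H\|\le1,\qquad 2|\beta_j|\le L^{-1/2},\qquad |t|\le1 .\tag{2}$$

For a level $\ell\ge0$ and a set $S\subseteq[L]$, write $H_{\ell,S}=R^\ell\sum_{j\in S}h_j$.

### 5.2 Correction Words

After $\mathsf{Split}$ has applied $e^{-is(H_{\ell,S}-H_{\ell+1,S'})}$, the missing factor is

$$V=e^{-isH_{\ell,S}}\,e^{is(H_{\ell,S}-H_{\ell+1,S'})}.\tag{3}$$

The next lemma builds $V$ from evolutions under the sparser sum and from *much shorter* evolutions under the original one.

**Lemma 5.2.** For all integers $p,d\ge1$ there are constants $J,c$ with the following property. For every $g\ge1$, one can compute $a_k,b_k\in[-c,c]$ such that, in noncommuting variables $x,y$,

$$e^{gx}\,e^{g^{-p}y-gx}\equiv e^{a_1x}e^{b_1y}\cdots e^{a_Jx}e^{b_Jy}\tag{4}$$

modulo monomials of degree greater than $p$ in $x$ or greater than $d$ in $y$.

*Proof.* Work in the finite-dimensional quotient algebra, and let "bounded" mean bounded independently of $g$. Call the left side $V$. The coefficient in $V$ of a monomial of bidegree $(u,v)$ is a constant times $g^{u-pv}$. It vanishes if $v=0<u$, since $V=1$ when $y=0$. If $v\ge1$, then $u\le p\le pv$. Hence $V$ has bounded coefficients.

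Suppose that $W$ is a product of boundedly many exponentials of bounded multiples of $x$ and $y$, and that

$$VW^{-1}=1+Y_k+(\text{terms of degree}>k),$$

with $Y_k$ homogeneous of total degree $k$. The empty product satisfies this for $k=1$.

By the Baker–Campbell–Hausdorff formula, $Y_k$ is a Lie polynomial. It is bounded, so it is a combination, with bounded real coefficients, of the finitely many commutators $[z_1,[z_2,\dots,z_k]]$ with $z_1,\dots,z_k\in\{x,y\}$. The nested group commutator of $e^{\theta z_1},e^{z_2},\dots,e^{z_k}$ equals $1+\theta[z_1,[z_2,\dots,z_k]]$ up to higher degree. Let $W'$ be the product of these group commutators over the terms of $Y_k$. Then $W'W$ satisfies the hypothesis for $k+1$.

The induction ends after $p+d$ rounds. Inserting factors with coefficient zero puts the word in the form (4). ∎

With $x=-i(s/g)H_{\ell,S}$ and $y=-ig^psH_{\ell+1,S'}$, the left side of (4) is exactly (3).

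### 5.3 The Algorithm

Fix an integer $\kappa>\max\{2,2/\delta\}$, and define the constants

$$p=3\kappa,\qquad q=2\kappa^2,\qquad d=pq .$$

Let $Z=\max\{L/\varepsilon,Z_0\}$, where $Z_0$ is a sufficiently large constant depending on $\kappa$. Let $g$ be the least power of two with $g^{q\kappa}\ge Z$, and set

$$R=g^{2q}=\Theta(Z^{2/\kappa}),\qquad M=g^{p+q+1},\qquad D=\lfloor\log_RL\rfloor\le\kappa/2 .$$

We run $\mathsf{Evolve}(0,[L],t)$, which is defined by two mutually recursive procedures.

**$\mathsf{Evolve}(\ell,S,t)$**, for $|t|R^{\ell/2}\le1$, targets $e^{-itH_{\ell,S}}$.

1. If $\ell=D$, apply this unitary directly.
2. Otherwise, run $\mathsf{Step}(\ell,S,t/M,d)$ a total of $M$ times.

**$\mathsf{Step}(\ell,S,s,e)$** targets $e^{-isH_{\ell,S}}$. The last argument is the remaining recursion depth.

1. If the remaining depth is zero, do nothing and return.
2. Run $\mathsf{Split}$ on the terms $sR^\ell h_j$, $j\in S$, obtaining $S'\subseteq S$.
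3. For $k=J,\dots,1$, run $\mathsf{Evolve}(\ell+1,S',b_kg^ps)$ and then $\mathsf{Step}(\ell,S,a_ks/g,e-1)$.

Take $Z_0$ large enough that $g\ge c$. By induction, every call to $\mathsf{Step}$ satisfies

$$|s|R^{\ell/2}\le (c/g)^{d-e}/M,\qquad\text{and hence}\qquad g^p|s|R^{(\ell+1)/2}\le1/g .\tag{5}$$

In particular, every call to $\mathsf{Evolve}$ meets its precondition.

### 5.4 Guarantees

Call the algorithm *ideal* if $\mathsf{Split}$ and the level-$D$ evolutions are exact.

**Proposition 5.3.** The ideal algorithm implements $e^{-itH}$ to diamond-norm error $O(M^Dg^{-d})$.

Appendix B gives the proof. It bounds errors in mean square on the input state. Bounding the random sums in operator norm would lose a factor $\sqrt n$.

*Proof of Theorem 5.1.* Assume (2).

*Number of calls.* A call to $\mathsf{Step}$, together with its recursive calls at the same level, makes $O(1)$ calls to $\mathsf{Split}$ and to $\mathsf{Evolve}$. Since $D=O(1)$, level $\ell$ has $O(M^\ell)$ calls to $\mathsf{Evolve}$ and, if $\ell<D$, has $O(M^{\ell+1})$ calls to $\mathsf{Split}$. Now $M=\sqrt R\,g^{p+1}$ and $(p+1)D\le q$, so

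$$M^\ell\le R^{(\ell+1)/2}\qquad(\ell\le D).\tag{6}$$

The total number of calls is therefore $O(M^D)=O(\sqrt{LR})=O(Z)$. Since $g^{-d}\le Z^{-3}$, the ideal algorithm has error $O(Z^{-2})$.

*Set sizes.* In the ideal algorithm, the size of each level-$\ell$ set is binomial with mean $L/R^\ell\ge1$. Put $\zeta=\lceil3\log_2Z\rceil\ge6$. By the Chernoff bound, the size exceeds $\zeta L/R^\ell$ with probability at most $2^{-\zeta}\le Z^{-3}$. We halt and output the current state if this ever happens. This adds error $O(Z^{-2})$.

*Cost of splitting.* A level-$\ell$ call has $\mu=|s|R^\ell/\sqrt L$ and $m\le\zeta L/R^\ell$. Using $R^{\ell+1}\le L$ and (5),

$$\mu(\sqrt{Rm}+R)\le2\sqrt\zeta\,|s|R^{(\ell+1)/2}\le2\sqrt\zeta/g\le1$$

for large $Z_0$. Apply Proposition 4.3 with error $Z^{-3}$. By (6), the T-count of all these calls at level $\ell$ is

$$O(M^{\ell+1})\cdot\tilde O\big(\sqrt{rL/R^\ell}\big)=\tilde O\big(R\sqrt{rL}\big).$$

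*Cost of the last level.* A uniform LCU block-encodes $tH_{D,S}$ with normalization $O(|t|\,|S|\,R^D/\sqrt L)=O(\zeta\sqrt R)$, because $L<R^{D+1}$. By Lemma 4.1 and Fact 2.2, each call costs $\tilde O(\sqrt R\sqrt{rL/R^D})$ T gates at error $Z^{-3}$. By (6), the total is again $\tilde O(R\sqrt{rL})$.

The overall error is $O(Z^{-2})$, which is at most $\varepsilon$ for large $Z_0$. Since $R=O(Z^{2/\kappa})$ and $2/\kappa<\delta$, the T-count is $O(\sqrt{rL}\,Z^\delta)$. Using the second bound in (1) in place of the first gives $\tilde O(RnL)$ operations. The controller only evaluates polynomials over a finite field and generates standard circuits, each in polynomial time. ∎

## 6 Frontends for Channels and Lindbladians

### 6.1 From ChannelIR to Circuits

*Proof of Theorem 1.1.* Number the Kraus operators from $1$. Put $K=\sum_u|u\rangle\otimes K_u$, and form the standard Hermitian dilation

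$$H_C=\sum_u\big(|u\rangle\langle0|\otimes K_u+|0\rangle\langle u|\otimes K_u^\dagger\big).$$

It has $L$ elementary terms, and $\|H_C\|=\|K\|\le1$. Orthogonality of Pauli strings gives $\sum_{u,k}|\beta_{uk}|^2=2^{-n}\operatorname{tr}K^\dagger K\le1$. By Cauchy–Schwarz, Theorem 5.1 applies with $\nu=1$.

If $K$ is an isometry, then $H_C$ exchanges $|0\rangle|\psi\rangle$ and $K|\psi\rangle$. Hence $e^{-i\pi H_C/2}|0\rangle|\psi\rangle=-iK|\psi\rangle$. Discarding the index register proves part 1.

For part 2, apply Fact 2.3 to $H_C/2$, obtaining a block-encoding of $H_C/\pi$. Start the index register in $|0\rangle$, and accept when the block-encoding ancillas return to zero. This applies $K/\pi$.

Each controlled evolution in this circuit is itself an evolution under a sum of elementary terms. Theorem 5.1 approximates it in diamond norm, so its adaptive circuit can be substituted into the surrounding coherent computation. The $O(\log(1/\varepsilon))$ calls are absorbed by starting from a smaller $\delta$. ∎

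### 6.2 Lindbladian Generators

Consider

$$\mathcal L(\rho)=-i[H,\rho]+\sum_u\Big(B_u\rho B_u^\dagger-\tfrac12\{B_u^\dagger B_u,\rho\}\Big).$$

**Theorem 6.1.** Fix $\delta>0$. Suppose that $H$ and the $B_u$ have $L$ Pauli terms in total, and that a bound $\Gamma\ge\|\mathcal L\|_\diamond$ is given. Put $\tau=1+\Gamma t$. Then $e^{t\mathcal L}$ can be implemented to diamond-norm error $\varepsilon$ within the two bounds of Theorem 5.1.

*Proof.* Write $B_u=B_u'+c_uI$ with $B_u'$ traceless. Replacing $B_u$ by $B'_u$ and adding $\frac i2\sum_u(\bar c_uB_u'-c_uB_u'^\dagger)$ to $H$ preserves $\mathcal L$ and at most doubles the number of terms. We may therefore assume that $H$ and all $B_u$ are traceless.

For every Pauli string $P$, direct expansion gives Lindblad's dissipation identity [11],

$$\sum_u[B_u,P]^\dagger[B_u,P]=-\mathcal L^*(P)P-P\mathcal L^*(P).$$

Thus $B=\sum_u|u\rangle\otimes B_u$ satisfies $\|B-(I\otimes P)BP\|\le\sqrt{2\Gamma}$. Averaging over $P$ gives $\|B\|^2\le2\Gamma$. The dissipative part of $\mathcal L^*$ then has norm at most $4\Gamma$, so $\|H-PHP\|\le5\Gamma$. Averaging again gives $\|H\|\le5\Gamma$.

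As in Section 6.1, Theorem 5.1 and Fact 2.3 give encodings of $H$ and $B$ with $\alpha_H=5\pi\Gamma$ and $\alpha_B=\pi\sqrt{2\Gamma}$, to any error $\eta$.

Each encoding is within $O(\eta)$ of an exact one. Indeed, if its block is $A'$ with $\|A'\|\le1/2$, its first block column consists of $A'$ and $W\sqrt{I-A'^\dagger A'}$ for an isometry $W$. Replacing $A'$ by the exact block moves this isometric column by $O(\eta)$. A unitary within $O(\eta)$ of the identity performs that move.

Now apply Fact 2.4, with $\eta$ a sufficiently small polynomial in $\varepsilon/\tau$, starting from a smaller $\delta$. ∎

## 7 Evaluation

The evaluation is analytic and addresses three questions.

### 7.1 RQ1: How Do the Bounds Compare?

The table gives T-counts for implementing a trace-preserving program without postselection, at error $1/\mathrm{poly}(L)$. The first two rows include amplitude amplification, and $N_K$ is the number of Kraus operators.

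| Backend | T-count | Bound at $\alpha=\sqrt L$ |
|---|---|---|
| Channel-LCU with unary iteration on both layers [1–3] | $\tilde O(\alpha L)$ | $\tilde O(L^{3/2})$ |
| Channel-LCU with optimal lookups [2, 4–6] | $\tilde O(\alpha\sqrt{rL})$ | $\tilde O(\sqrt r\,L)$ |
| Stinespring dilation with optimal dense synthesis [7] | $\tilde O(N_K2^n)$ | $\tilde O(N_K2^n)$ |
| **Theorem 1.1** | $O(\sqrt r\,L^{1/2+\delta})$ | $O(\sqrt r\,L^{1/2+\delta})$ |

For time evolution, query-optimal algorithms with LCU oracles use $\tilde O(\sqrt{rL}\,(1+\lambda t))$ T gates. For a Hamiltonian, $\lambda$ is the 1-norm of its coefficients. For a Lindbladian, $\lambda$ also includes the squared 1-norms of the jump operators. Up to the factor $(L\tau/\varepsilon)^\delta$, Theorems 5.1 and 6.1 replace $\lambda$ by $\|H\|$ and $\|\mathcal L\|_\diamond$, respectively.

### 7.2 RQ2: Are the Bounds Optimal?

**Theorem 7.1.** Let $L$ be sufficiently large. The following bounds hold for adaptive Clifford+T circuits.

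1. If $L\le4^n$, some trace-preserving program with at most $L$ terms requires $\Omega(\sqrt L)$ T gates at a fixed constant error.
2. If $L\le2^n$, some instance of part 2 of Theorem 1.1 requires $\Omega(\sqrt{rL})$ T gates at error $L^{-5}$. The same holds for $e^{-iH}$ for some $L$-term Pauli sum with $\|H\|\le1$, and hence for Lindbladians.

*Proof.* Some unitary of dimension $N$ requires $\Omega(N)$ T gates at constant error [5; 7, Theorem 2.1]. For $N=2^{\lfloor\log_4L\rfloor}$, such a unitary has at most $L$ Pauli terms. This proves part 1. Part 2 is proved in Appendix C. ∎

### 7.3 RQ3: What Are the Limitations?

The improvement is asymptotic. The constants grow very quickly as $\delta$ decreases, and we claim no saving at the sizes benchmarked in [1]. There is also no gain over optimal lookups when $\alpha=O(1)$.

The construction needs mid-circuit measurement and feedforward. Its precision dependence is $\varepsilon^{-\delta}$, so LCU remains preferable at exponentially small error. Finally, for exactly trace-preserving programs we have not shown that the factor $\sqrt r$ is necessary.

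## 8 Related Works

**T-count optimization.** Optimal counts are known for lookups and state preparation [4–6], and for certain block-encodings whose normalization is not tied to the spectral norm [6, 12]. The closest result in aim is optimal dense unitary synthesis [7]. It recurses on matrix blocks of decreasing dimension. Our recursion keeps the dimension fixed and decreases the number of terms.

**Simulation and randomized compilation.** The optimal query complexity of Lindbladian simulation was obtained in [9, 13, 14]. We use it as a subroutine and improve the cost of the oracles. Randomly sparsified Hamiltonians were used for compilation by Ouyang, White and Campbell [15]. Telescoping over approximations of decreasing cost is the idea of multilevel Monte Carlo, which [16] applies to the estimation of observables with qDRIFT. Here the difference between two levels is applied coherently to the state.

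**Ingredients.** Holding disorder in superposition goes back to Paredes, Verstraete and Cirac [17]. Our list representation is a form of Zhandry's compressed oracle [18], and [2] uses a similar compression. The syndrome readout follows the pattern of Regev's reduction and decoded quantum interferometry [19]. The induction in Lemma 5.2 is the classical construction by nested group commutators; see, for example, [20]. Appendix C follows the counting method of [4–6].

## Appendix A: Proof Details for the Splitting Instrument

### A.1 The Degree Decomposition

Let $\Omega=\prod_{j=1}^m\Omega_j$ be a finite product probability space. Regard a random state vector as an element $\phi\in L^2(\Omega)\otimes\mathcal H$, where $\mathcal H$ may include a reference system. Let $E_j$ average over coordinate $j$, and put $Q_j=I-E_j$. The components

$$\phi_X=\prod_{j\in X}Q_j\prod_{j\notin X}E_j\,\phi,\qquad X\subseteq[m],$$

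form the orthogonal Efron–Stein decomposition of $\phi$. Let $\Pi_k$ project onto the components of *degree* $|X|=k$.

**Lemma A.1.** Let $\xi_j$ be a real function of coordinate $j$ with $\mathbb E\xi_j=0$, $\mathbb E\xi_j^2\le\rho$ and $|\xi_j|\le\rho$. Let $h_j$ be Hermitian with $\|h_j\|\le\mu$. Then multiplication by $G=\sum_j\xi_jh_j$ equals $A+A^\dagger+\Delta$, where $A$ raises the degree by one and $\Delta$ is Hermitian and preserves it. Moreover,

$$\|A\Pi_k\|\le\mu\sqrt{(k+1)\rho m},\qquad\|\Delta\Pi_k\|\le k\mu\rho .$$

*Proof.* Since $E_j\xi_jE_j=0$, we can take $A=\sum_jQ_j\xi_jE_j\otimes h_j$ and $\Delta=\sum_jQ_j\xi_jQ_j\otimes h_j$. The operator $\Delta$ preserves each component $X$ and acts there as a sum of $|X|$ operators of norm at most $\mu\rho$.

Next, $(A\phi)_X=\sum_{j\in X}\xi_jh_j\phi_{X\setminus j}$, and $\phi_{X\setminus j}$ does not depend on coordinate $j$. For $\phi$ of degree $k$, Cauchy–Schwarz gives

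$$\|A\phi\|^2\le(k+1)\sum_{|X|=k+1}\sum_{j\in X}\rho\mu^2\|\phi_{X\setminus j}\|^2\le(k+1)\rho m\mu^2\|\phi\|^2.\qquad∎$$

### A.2 Proof of Proposition 4.3

Let $\Omega$ be the space of sets $S'$, with the product law $\mathsf p$ of Definition 4.2. The functions $\chi_X=\prod_{j\in X}(\xi_j/\sqrt{R-1})$ form an orthonormal basis of $L^2(\Omega)$, and we write $|X\rangle$ for $\chi_X$. From $\xi_j^2=(R-1)+(2-R)\xi_j$ we obtain

$$A=\sqrt{R-1}\sum_X\sum_{j\notin X}|X\cup j\rangle\langle X|\otimes h_j,\qquad \Delta=(2-R)\sum_X\sum_{j\in X}|X\rangle\langle X|\otimes h_j .$$

It suffices to achieve error $O(\eta)$.

**Step 1: Truncate the degree.** Let $G_w$ be the compression of $G$ to degrees at most $w$. Lemma A.1 with $\rho=R$ gives $\|A\Pi_k\|\le\sqrt{k+1}$.

Expand $e^{-iG}$ and $e^{-iG_w}$ in Dyson series in the interaction picture of $\Delta$. On inputs of degree zero, the two series agree through order $w$. In either series, the term of order $k$ has norm at most $2^k\sqrt{k!}/k!$. The difference is thus at most $2\sum_{k>w}2^k/\sqrt{k!}$, which is at most $\eta$ for some power of two $w=O(\log(1/\eta))$.

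Put $U_X=\langle X|e^{-iG_w}|\emptyset\rangle$ and $U(S')=\sum_X\chi_X(S')U_X$. We have shown that, for every unit vector $\psi$,

$$\sum_{S'}\mathsf p(S')\,\big\|\big(U(S')-e^{-iG(S')}\big)\psi\big\|^2\le\eta^2 .\tag{7}$$

**Step 2: Simulate $G_w$.** Store $X$ as a sorted list in $w$ slots, padded with blanks. Pad the number of terms to a power of two, and let SELECT encode zero on blanks and padding. The following block-encodings flag invalid lists as failures.

To encode the truncation of $A$, prepare a uniform index $j$ and apply SELECT. Flag failure if $j\in X$ or $|X|=w$. Otherwise, reversibly replace $(X,j)$ by the list $X\cup j$ together with the position of $j$ in it. Project that position onto the uniform superposition over the $w$ slots. The normalization is $O(\mu\sqrt{Rmw})=O(\sqrt w)$. The inverse circuit encodes the adjoint.

To encode the truncation of $\Delta$, prepare a uniform position, apply SELECT to the index stored there, and unprepare the position. The normalization is $O(w\mu R)=O(w)$.

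An LCU of these three circuits encodes $G_w$ with normalization $O(w)$. All list operations have polylogarithmic size. By Fact 2.2, we can prepare $\sum_X|X\rangle\otimes U_X\psi$ to error $\eta$ at cost (1).

**Step 3: Read out the set.** Choose independent uniform classical strings $u_j\in\{0,1\}^b$, where $b=\lceil2\log_2(mR/\eta)\rceil$. Regard the concatenations $z_j=(1,j,u_j)$ as distinct nonzero elements of a binary field $\mathbb F$. Let $\omega(z)=(-1)^{\operatorname{Tr}z}$ be its canonical additive character. Fix an $\mathbb F_2$-subspace $W\subseteq\mathbb F$ of size $R$. Its annihilator $W^\perp$ has density $1/R$, and

$$-\sum_{c\in W\setminus0}\omega(cz)=1-R\cdot\mathbf 1[z\in W^\perp].\tag{8}$$

For each $j$ in the list, look up $u_j$ and attach the state $-(R-1)^{-1/2}\sum_{c_j\in W\setminus0}|c_j\rangle$. Compute the syndrome

$$\sigma_k=\sum_{j\in X}c_jz_j^k,\qquad0\le k<2w .$$

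Reed–Solomon decoding recovers the at most $w$ pairs $(z_j,c_j)$ from $\sigma$ in deterministic time $\mathrm{poly}(w,\log|\mathbb F|)$. It uses the Berlekamp–Massey algorithm and root finding in characteristic two [21]. Since $z_j$ contains $j$, running the decoder reversibly erases the whole list.

Apply the Fourier transform over $\mathbb F^{2w}$, which is a Clifford operation, and measure. Interpret the outcome as a polynomial $f(z)=\sum_{k<2w}f_kz^k$, and output

$$S'=\{j: f(z_j)\in W^\perp\}.$$

The amplitude from $\sigma$ to $f$ is $|\mathbb F|^{-w}\prod_{j\in X}\omega(c_jf(z_j))$. Summing over the $c_j$ with (8) shows that the amplitude from $|X\rangle$ to $f$ is $|\mathbb F|^{-w}\chi_X(S')$. The operator applied to the system is therefore $|\mathbb F|^{-w}U(S')$. This step uses $w$ lookups of short words and polylogarithmically many other gates, so it also fits within (1).

**Step 4: Compare the instruments.** Let $\tilde{\mathsf p}$ be the law of $S'$ when $f$ and the $u_j$ are uniform. Up to synthesis error, we have built the instrument $\mathcal J$ with Kraus operators $\sqrt{\tilde{\mathsf p}(S')}\,U(S')$. It is trace preserving, because it consists of isometries followed by a measurement.

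Given $f$, the events $j\in S'$ are independent. The probability of the $j$-th event is the fraction of strings $u$ with $f(1,j,u)\in W^\perp$. Values of a uniform $f$ at distinct points are pairwise independent and uniform. This fraction therefore has mean $1/R$ and variance at most $2^{-b}$. Hence the total variation distance between $\tilde{\mathsf p}$ and $\mathsf p$ is at most $m2^{-b/2}\le\eta$.

Let $\mathcal J_0$ use the operators $U(S')$ with the weights $\min\{\mathsf p,\tilde{\mathsf p}\}$. By (7), replacing $U(S')$ by $e^{-iG(S')}$ changes $\mathcal J_0$ by at most $2\eta$ in diamond norm. Restoring the weights $\mathsf p$ then changes it by at most $\eta$. So $\|\mathcal J_0-\mathsf{Split}\|_\diamond\le3\eta$.

The map $\mathcal J-\mathcal J_0$ is completely positive, and its output on any state $\varrho$ has trace $1-\operatorname{tr}\mathcal J_0(\varrho)\le3\eta$. Therefore $\|\mathcal J-\mathsf{Split}\|_\diamond\le6\eta$. ∎

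## Appendix B: Proof Details for Multilevel Compilation

### B.1 Weighted Norms

Assume (2). A *level-$\ell$ sample* on a finite product space $\Omega=\prod_{j=1}^L\Omega_j$ is a random set $S$ for which the event $j\in S$ depends only on coordinate $j$ and has probability $R^{-\ell}$. Define

$$N=\sum_k(k+1)\Pi_k,\qquad\|\phi\|_{(a)}=\|N^a\phi\| .$$

Adjoining an independent coin to each $\Omega_j$ leaves the components $\phi_X$ unchanged, and hence preserves these norms.

**Lemma B.1.** Fix an integer $a\ge0$. Let $S,S'$ be samples of levels $\ell,\ell'\le D$ on the same space.

1. $\|H_{\ell,S}\,\phi\|_{(a)}=O(R^{\ell/2})\,\|\phi\|_{(a+1)}$.
2. If $|t|R^{\ell/2}+|t'|R^{\ell'/2}=O(1)$, then $\|e^{-i(tH_{\ell,S}+t'H_{\ell',S'})}\phi\|_{(a)}=O(\|\phi\|_{(a)})$.

The constants do not depend on $\Omega$ or $\mathcal H$.

*Proof.* Apply Lemma A.1 to $H_{\ell,S}-H$, with $\rho=R^\ell$, $\mu=L^{-1/2}$ and $m=L$. Since $R^\ell\le L$, this gives $H_{\ell,S}=H+A+A^\dagger+\Delta$ with

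$$\|A\Pi_k\|\le\sqrt{k+1}\,R^{\ell/2},\qquad\|\Delta\Pi_k\|\le kR^{\ell/2}.$$

Thus $\|H_{\ell,S}N^{-1}\|=O(R^{\ell/2})$.

Conjugation by $N^a$ fixes $H$ and $\Delta$. It multiplies $A\Pi_k$ by $(\frac{k+2}{k+1})^a$ and $A^\dagger\Pi_k$ by $(\frac k{k+1})^a$. Both factors are $1+O(1/(k+1))$, so

$$\|N^aH_{\ell,S}N^{-a}-H_{\ell,S}\|=O(R^{\ell/2}).$$

These two estimates give part 1. For part 2, conjugate the exponential by $N^a$ and use $\|e^{-i(G+E)}\|\le e^{\|E\|}$, which holds for Hermitian $G$ and arbitrary $E$. ∎

From now on, write $\|\phi\|_*=\|\phi\|_{(p+d+1)}$.

### B.2 Error of One Correction

**Lemma B.2.** Let $S,S'$ be samples of levels $\ell$ and $\ell+1\le D$, and let $s$ satisfy (5). Let $V$ and $W$ be the left and right sides of (4) at $x=-i(s/g)H_{\ell,S}$ and $y=-ig^psH_{\ell+1,S'}$. Then

$$\|(V-W)\phi\|=O(g^{-d})\,\|\phi\|_* .$$

*Proof.* For $\theta,\vartheta\in[0,1]$, let $F(\theta,\vartheta)$ be $V-W$ with $(x,y)$ replaced by $(\theta x,\vartheta y)$. Each factor has the form $\exp(-i(\theta tH_{\ell,S}+\vartheta t'H_{\ell+1,S'}))$. By (5),

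$$|t|R^{\ell/2}=O(g^{-q}),\qquad|t'|R^{(\ell+1)/2}=O(g^{-1}).$$

By Duhamel's formula, $\partial_\theta^u\partial_\vartheta^vF$ is a sum of $O(1)$ integrals of products. Each product contains $O(1)$ such exponentials, $u$ factors $tH_{\ell,S}$, and $v$ factors $t'H_{\ell+1,S'}$. Lemma B.1 gives

$$\|\partial_\theta^u\partial_\vartheta^vF\,\phi\|=O(g^{-qu-v})\,\|\phi\|_{*}\qquad(u+v\le p+d+1).$$

By Lemma 5.2, these derivatives vanish at the origin whenever $u\le p$ and $v\le d$. Expand $F(\theta,1)$ to order $p$ in $\theta$, and then expand each coefficient to order $d$ in $\vartheta$. Only the Taylor remainders survive. Their sum is $O(g^{-q(p+1)}+g^{-d-1})\|\phi\|_*$, and $d=pq$. ∎

### B.3 Proof of Proposition 5.3

In the ideal algorithm, a call applies a random unitary $\tilde U$. This unitary depends only on the call's arguments and on fresh coins, whose law does not depend on the quantum state. Let $U$ be the target of the call.

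Define the *error* of a level-$\ell$ call as the least $\epsilon$ such that

$$\big(\mathbb E\|(\tilde U-U)\phi\|^2\big)^{1/2}\le\epsilon\,\|\phi\|_*$$

for every finite product space $\Omega$, every level-$\ell$ sample $S$ on it, and every $\phi\in L^2(\Omega)\otimes\mathcal H$. The expectation is over $\Omega$ and the fresh coins. This definition allows the input to depend on earlier samples.

Let $\epsilon_\ell$ be the supremum of the errors of $\mathsf{Evolve}$ at level $\ell$ over admissible times. Let $\epsilon_{\ell,e}$ be the supremum for $\mathsf{Step}$ with remaining depth $e$, subject to (5). We use the identity

$$\tilde U_k\cdots\tilde U_1-U_k\cdots U_1=\sum_{j=1}^k\tilde U_k\cdots\tilde U_{j+1}(\tilde U_j-U_j)\,U_{j-1}\cdots U_1 .\tag{9}$$

The factors to the left of each difference are unitary for every value of the coins, so they do not affect its norm.

For $\mathsf{Evolve}$, each product $U_{j-1}\cdots U_1$ is a single evolution under $H_{\ell,S}$ for time at most $R^{-\ell/2}$. Lemma B.1 gives

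$$\epsilon_D=0,\qquad\epsilon_\ell=O(M\epsilon_{\ell,d})\quad(\ell<D).$$

For $\mathsf{Step}$ at depth zero, we have $\|(I-e^{-isH_{\ell,S}})\phi\|\le|s|\,\|H_{\ell,S}\phi\|$. Lemma B.1 and (5) give $\epsilon_{\ell,0}=O(g^{-d})$.

At positive depth, adjoin the coins of the first $\mathsf{Split}$ to $\Omega$, one to each coordinate. On the enlarged space, $S$ and $S'$ are samples of levels $\ell$ and $\ell+1$. The vector

$$\phi'=e^{-is(H_{\ell,S}-H_{\ell+1,S'})}\phi$$

satisfies $\|\phi'\|_*=O(\|\phi\|_*)$, and the target output is $V\phi'$.

The targets of the remaining $2J$ calls multiply to $W$. By Lemma B.1, each partial product of these targets increases $\|\cdot\|_*$ by at most a constant factor. Applying (9) on the enlarged space, together with Lemma B.2, gives

$$\epsilon_{\ell,e}=O\big(g^{-d}+\epsilon_{\ell,e-1}+\epsilon_{\ell+1}\big).$$

Since $d$ is constant, $\epsilon_\ell=O(M(g^{-d}+\epsilon_{\ell+1}))$. Since $D$ is bounded by a constant, $\epsilon_0=O(M^Dg^{-d})$.

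Finally, a deterministic unit vector has $\|\phi\|_*=1$, even if it is entangled with a reference system. The diamond-norm error is therefore at most $2\epsilon_0$. ∎

## Appendix C: Proof Details for the Lower Bound

We prove part 2 of Theorem 7.1. Let $k=\min\{n,\lfloor L/100\rfloor\}$. Then $k=\Omega(r)$, and $L\le2^k$ for large $L$. For each set $\mathcal A$ of $L$ nonidentity Pauli strings on the first $k$ qubits, put $H_{\mathcal A}=L^{-1}\sum_{P\in\mathcal A}P$. The number of such sets is

$$\binom{4^k-1}{L}\ge2^{(k-1)L}\ge2^{kL/2}.$$

Feed the circuit halves of $k$ Bell pairs, with its other inputs in $|0\rangle$. At the end, measure every qubit except these $2k$, so that each branch outputs a pure state. Write $|P\rangle\!\rangle$ for the orthonormal Bell states.

*Heralded programs.* For $\mathtt{channel}\{H_{\mathcal A}\}$, the ideal acceptance probability is $1/(\pi^2L)$, and the accepted state is $L^{-1/2}\sum_{P\in\mathcal A}|P\rangle\!\rangle$. Different sets give states at trace distance at least $L^{-1/2}$. At error $L^{-5}$, the average infidelity conditioned on acceptance is $O(L^{-4})$. Some branch is therefore within trace distance $O(L^{-2})$ of the ideal state, and this branch determines $\mathcal A$.

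*Hamiltonians.* For $H=H_{\mathcal A}/(2L)$, the ideal output is within $1/(8L^2)$ of

$$|I\rangle\!\rangle-\frac i{2L^2}\sum_{P\in\mathcal A}|P\rangle\!\rangle .$$

For two different sets, the magnitudes of some Bell coordinate differ by at least $1/(4L^2)$. At error $L^{-5}$, some branch is within $O(L^{-5/2})$ of the ideal state, up to a phase. Again this branch determines $\mathcal A$.

*Counting.* Suppose that every branch uses at most $t$ T gates. Replace each T gate by a CNOT onto a fresh qubit, to which the functional $\langle0|+e^{i\pi/4}\langle1|$ is applied at the end. Pad to exactly $t$ fresh qubits. Up to a scalar, the output of a branch is now a fixed linear image of a stabilizer state on $2k+t$ qubits.

There are at most $2^{3(2k+t)^2}$ such stabilizer states, so $3(2k+t)^2\ge kL/2$. Since $2k\le\sqrt{kL}/5$, we conclude that $t\ge\sqrt{kL}/5=\Omega(\sqrt{rL})$. ∎
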